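\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ttk}{\mathtt{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\Wn}{W_{\rm nonisotropic}}
\newcommand{\We}{W_{\rm even}}
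\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cg}{Cdeg}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{A rank one proof of the degree bounds and leading terms\\ for \v Sapovalov elements.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Musson's theorems on the existence, uniqueness and coefficients of \v Sapovalov elements for semisimple Lie algebras and contragredient Lie superalgebras. Everything follows from one proposition about a simple reflection. It treats even and odd non-isotropic roots together, and uses only the PBW Theorem and finite dimensional $\fsl(2)$-modules. The proof applies to every Borel subalgebra, and $G_2$ and $G(3)$ need no special treatment.
\end{abstract}

\begin{center} Table of Contents. \end{center}
\ref{intro}. Introduction.\\
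\ref{outline}. Outline of the Proof and Preliminary Lemmas.\\
\ref{step}. The Reflection Step.\\
\ref{pf1}. Proof of Theorem \ref{main}.\\
\ref{pf2}. Proof of Theorems \ref{even} and \ref{odd}.\\
\ref{ex}. An exact coefficient and an orthosymplectic example.

\section{Introduction.}\label{intro}
The ground field $\ttk$ is algebraically closed and has characteristic zero. A \v Sapovalov element $\theta_{\gamma,m}$ produces a highest weight vector of weight $\lambda-m\gamma$ in the Verma module $M(\lambda)$, depending polynomially on $\lambda$ in a certain hyperplane. For Lie algebras these elements go back to \cite{Sh}. See \cite[Chapter 4]{H} for an account, and \cite{MFF}, \cite{Mu} for explicit formulas.

The main theorems of Musson's paper \cite{M13} establish existence and uniqueness for Lie superalgebras, bound the degrees of the coefficients, and identify the leading term of the coefficient of $e_{-\gamma}^m$. A revised treatment, which leaves out one root of $G_2$ and of $G(3)$, is in \cite{M17}. There the Lie algebra case is attributed to Kumar and Letzter \cite[Propositions 5.2 and 5.6]{KL}. The recent paper \cite{M26} passes to Kac--Moody superalgebras and integral forms, and gives a closed formula for the effect of a simple reflection on all the coefficients.

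Musson's proofs go from a root to its image under a simple reflection, and follow the individual PBW coefficients through this step. In \cite{M13} this takes an Ore localization, a cancellation argument, lemmas on reordering the roots, and a second argument for odd reflecting roots. Uniqueness is deduced from the Jantzen sum formula. The leading term is the delicate point. Several of the old coefficients can contribute to it, and $m\gamma$ can have more than one partition with at most $m$ parts (the extra ones are called rogue in \cite{M26}).

We keep the classical inductive step, but never follow individual coefficients. Up to terms that cannot affect the leading term, the step turns out to be a scalar times the usual action of the reflection on $U(\fg)$; see \eqref{key}. To see this we apply the reflection to a highest weight vector in an $\fsl(2)$-finite quotient of the Verma module. The degree bound is then one application of the binomial theorem, and uniqueness comes from taking the step backwards.

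Formula \eqref{key} was suggested by the rank one formula for the dynamical Weyl group of Tarasov, Etingof and Varchenko \cite{TV}, \cite{EV}, whose operators tend to the ordinary Weyl group action for large weights. See \cite{KO} for the closely related operators of Zhelobenko. We use no result from these papers, or from \cite{M13}, \cite{M17}, \cite{M26}. We stay in the finite dimensional setting of \cite{M13} and do not discuss integral forms.

\subsection{Preliminaries.}
Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a semisimple Lie algebra or an indecomposable finite dimensional contragredient Lie superalgebra; \cite{M12} is a general reference. The base $\Pi$ of simple roots is arbitrary. Write $\Delta^+=\Delta_0^+\cup\Delta_1^+$ for the even and odd positive roots, $\fb^-=\fn^-\oplus\fh$, and $U=U(\fn^-)$. We have a non-degenerate invariant form on $\fh^*$, elements $h_\sigma\in\fh$ with $\lambda(h_\sigma)=(\lambda,\sigma)$, and root vectors with $[e_\sigma,e_{-\sigma}]=h_\sigma$. For non-isotropic $\sigma$ put $\sigma^\vee=2\sigma/(\sigma,\sigma)$. The weight $\rho$ satisfies $2(\rho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Pi$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. The canonical generator of $M(\lambda)$ is $v_\lambda$. A vector, possibly zero, is {\it singular} if $\fn^+$ kills it.

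A {\it partition} of $\eta$ is a map $\pi:\Delta^+\to\N=\{0,1,\ldots\}$ with $\sum\pi(\sigma)\sigma=\eta$, such that $\pi(\sigma)\le1$ if $\sigma$ is isotropic and $\pi(\sigma)=0$ if $\sigma/2$ is a root. For any order on $\Delta^+$, the ordered monomials $e_{-\pi}=\prod e_{-\sigma}^{\pi(\sigma)}$ are a basis of $U$. Let $\cg\sigma$ be $2$ for even $\sigma$ and $1$ for odd $\sigma$, and set
\[|\pi|=\sum\pi(\sigma),\qquad \cg\pi=\sum\pi(\sigma)\cg\sigma.\]
Let $U_i$ be the span of the products of root vectors of total Clifford degree $\cg$ at most $i$. Straightening a product never raises this degree. So for every order, $U_i$ has basis $\{e_{-\pi}\mid\cg\pi\le i\}$.

The groups $\We\subseteq\Wn$ are generated by the reflections in the even, respectively the non-isotropic, simple roots. Put $N(w)=\{\sigma\in\Delta_0^+\mid w\sigma<0\}$ and $\ell(w)=|N(w)|$. For a non-isotropic $\alpha\in\Pi$, let $\bar\alpha$ be whichever of $\alpha,2\alpha$ is an even root. The reflection $s_\alpha$ permutes the positive roots that are not multiples of $\alpha$, so $\bar\alpha$ is simple in $\Delta_0^+$. If $w=s_\alpha u$ and $\ell(w)>\ell(u)$, then as usual
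\begin{equation}\label{Nw}
N(w^{-1})=s_\alpha N(u^{-1})\sqcup\{\bar\alpha\}.
\end{equation}

\subsection{Main Results.}
From now on $\gamma=w\beta$ is a positive root, with $\beta\in\Pi$ and $w\in\Wn$. The positive integer $m$ equals $1$ if $\gamma$ is isotropic, and is odd if $\gamma$ is odd and non-isotropic. Set
\[\cH_{\gamma,m}=\{\lambda\in\fh^*\mid(\lambda+\rho,\gamma)=m(\gamma,\gamma)/2\},\qquad q(w,\sigma)=(\gamma,\sigma^\vee)\ \text{ for }\sigma\in N(w^{-1}),\]
and let $\cI\subset S(\fh)$ be the ideal of this hyperplane. Since $\gamma-\beta$ involves only non-isotropic simple roots, $m\gamma$ has a partition $\pi^0$ into simple roots. Its partition into $m$ copies of $\gamma$ is written $m\pi^\gamma$. A {\it \v Sapovalov element} for $(\gamma,m)$ is an element
\begin{equation}\label{form}
\theta=\sum_\pi e_{-\pi}H_\pi\in U(\fb^-)^{-m\gamma},\qquad H_\pi\in S(\fh),
\end{equation}
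such that $H_{\pi^0}=1$ and $\fn^+\theta\subseteq U(\fg)\cI+U(\fg)\fn^+$. By the PBW Theorem, the last condition says that $\theta v_\lambda$ is singular for every $\lambda\in\cH_{\gamma,m}$.

Modulo $U(\fb^-)\cI$, an element \eqref{form} is the same thing as a polynomial map $\cH_{\gamma,m}\to U^{-m\gamma}$, and we view it in this way. Degrees refer to polynomial maps on $\cH_{\gamma,m}$, with $\deg0=-\infty$. The {\it leading term} $\LT$ of such a map is its homogeneous part of top degree, a polynomial map on $\gamma^\perp=\{\xi\in\fh^*\mid(\xi,\gamma)=0\}$. Statements about elements of $S(\fh)$ follow by lifting each coefficient without raising its degree.

\begin{theorem}\label{main}
A \v Sapovalov element $\theta_{\gamma,m}$ exists, and it is unique modulo $U(\fb^-)\cI$. For any order on $\Delta^+$, its coefficients satisfy
\begin{equation}\label{bound}
\cg\pi+2\deg H_\pi\le m\cg\gamma+2m\sum_{\sigma\in N(w^{-1})}q(w,\sigma).
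\end{equation}
Moreover, for some non-zero $c\in\ttk$,
\begin{equation}\label{lead}
\LT(\theta_{\gamma,m})=c\,e_{-\gamma}^m\prod_{\sigma\in N(w^{-1})}h_\sigma^{mq(w,\sigma)}.
\end{equation}
\end{theorem}

Here \eqref{lead} is an identity of rational maps on $\gamma^\perp$, and holds for any choice of $w$. In the next two theorems, which are Theorems 1.2 and 1.3 of \cite{M13}, the expression $\gamma=w\beta$ has $\ell(w)$ minimal among those with $w$ in the stated group. All the exponents are then positive.

\begin{theorem}\label{even}
Suppose $w\in\We$. Then $\theta_{\gamma,m}$ exists and is unique modulo $U(\fb^-)\cI$,
\[|\pi|+\deg H_\pi\le m\hgt\gamma\quad\text{for all }\pi,\]
and the leading term of $H_{m\pi^\gamma}$ is a non-zero multiple of $\prod_{\sigma\in N(w^{-1})}h_\sigma^{mq(w,\sigma)}$.
\end{theorem}

\begin{theorem}\label{odd}
Suppose $w\in\Wn$ and some simple root is odd and non-isotropic. Then $\theta_{\gamma,m}$ exists and is unique modulo $U(\fb^-)\cI$. For $m=1$ we have
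\[2\deg H_\pi\le2\ell(w)+\cg\gamma-\cg\pi\quad\text{for all }\pi,\]
and the leading term of $H_{\pi^\gamma}$ is a non-zero multiple of $\prod_{\sigma\in N(w^{-1})}h_\sigma$.
\end{theorem}

\begin{corollary}
Every coefficient other than $H_{m\pi^\gamma}$ has degree less than $\deg H_{m\pi^\gamma}$.
\end{corollary}
\begin{proof} Only the monomial $e_{-\gamma}^m$ occurs in \eqref{lead}. \end{proof}

\begin{rems}
(a) In \cite{M13} the base $\Pi$ is distinguished or anti-distinguished. We do not need this.

(b) We have made two corrections to the statements in \cite{M13}, both of which are also made in \cite{M17}. First, $m$ must be odd when $\gamma$ is odd and non-isotropic, as \eqref{tk} below shows for simple $\gamma$. Second, the bound in Theorem \ref{odd} is printed in \cite{M13} with $1$ in place of $\cg\gamma$. This is the same bound when $\gamma$ is odd. When $\gamma$ is even the printed bound fails at $\pi=\pi^\gamma$, even for $w=1$.
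\end{rems}

\section{Outline of the Proof and Preliminary Lemmas.}\label{outline}
Fix $m$. Let $\cS_\gamma$ be the space of polynomial maps $\theta:\cH_{\gamma,m}\to U^{-m\gamma}$ such that $\theta(\lambda)v_\lambda$ is singular for all $\lambda$. It suffices to check this on a Zariski dense set, since the action of $\fn^+$ on $M(\lambda)\cong U$ is polynomial in $\lambda$. Set
\[\|\theta\|=\max_\pi\,(\cg\pi+2\deg H_\pi).\]
This is the least $r$ such that $\theta$ is a sum of terms $zH$ with $z\in U_i$ and $i+2\deg H\le r$. So it is independent of the order on $\Delta^+$. In Section \ref{step} we pass from $\cS_{\gamma'}$ to $\cS_{s_\alpha\gamma'}$, keeping control of $H_{\pi^0}$, $\|\theta\|$ and $\LT(\theta)$. Theorem \ref{main} then follows by induction on $\ell(w)$.

In this section and the next, $\alpha$ is a non-isotropic simple root. Write $\bar\alpha=\kappa\alpha$, so that $\kappa=1$ if $\alpha$ is even and $\kappa=2$ if $\alpha$ is odd. Put
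\[x=e_{-\alpha},\qquad f=x^\kappa\in\fg^{-\bar\alpha}.\]
Complete $f$ to an $\fsl(2)$-triple $e,h,f$ with span $\fs$, where $e\in\ttk e_\alpha^\kappa$ and $\nu(h)=(\nu,\bar\alpha^\vee)$ for $\nu\in\fh^*$. Note that $(\nu+\rho,\alpha^\vee)=\kappa\nu(h)+1$.

The operator $\ts=\exp(f)\exp(-e)\exp(f)$ acts on any locally finite $\fs$-module, and changes the sign of $h$-weights. We recall that
\begin{equation}\label{weyl}
\ts v=f^jv/j!\qquad\text{if }ev=0\text{ and }hv=jv,\ j\in\N.
\end{equation}
(Check this in the two dimensional module and take symmetric powers.) Through the adjoint action, $\ts$ is an automorphism of $U(\fg)$ taking $\fg^\sigma$ to $\fg^{s_\alpha\sigma}$. In a locally $\fs$-finite $\fg$-module we have $\ts(zv)=\ts(z)\,\ts v$.

Let $\fm\subset\fn^-$ be spanned by the $e_{-\sigma}$ with $\sigma$ not a multiple of $\alpha$. This subalgebra is stable under $\ad e_{\pm\alpha}$, and hence under $\ts$. The PBW Theorem gives
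\[U=\bigoplus_{k\ge0}U(\fm)x^k=U(\fm)\oplus xU.\]
We write $z=\sum z_kx^k$, with $z_k\in U(\fm)$, for the first decomposition, and $\pr:U\to U(\fm)$ for the projection with kernel $xU$. For $j\in\Z$ define a shift operator on $U$ by
\[R_j(z)=\sum_{k+j\ge0}z_kx^{k+j}.\]
Using a PBW basis with $x$ last, we see that $R_j(U_i)\subseteq U_{i+2j/\kappa}$.

Finally, let $v$ be a singular vector of weight $\nu$. Induction on $k$ gives $e_\alpha x^kv=(\alpha,\alpha)\,t_k(\nu)\,x^{k-1}v$ for $k\ge1$, where
\begin{equation}\label{tk}
t_k(\nu)=\tfrac k2\,(\nu(h)-k+1)\ \text{ if }\kappa=1,\qquad
t_{2r}(\nu)=-r,\quad t_{2r+1}(\nu)=\nu(h)-r\ \text{ if }\kappa=2.
\end{equation}

\begin{lemma}\label{sing}
If $v$ is singular of weight $\nu$ and $j=\nu(h)\in\N$, then $x^{\kappa j+1}v$ is singular of weight $s_\alpha\cdot\nu$.
\end{lemma}
\begin{proof} We have $t_{\kappa j+1}(\nu)=0$, and the other positive simple root vectors supercommute with $x$. \end{proof}

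\begin{lemma}\label{top}
Suppose $\gamma$ is not a multiple of $\alpha$ and $0\ne\theta\in\cS_\gamma$. Then $\theta_0\neq0$ and $\LT(\theta)=\LT(\theta_0)=\LT(\pr\theta)$.
\end{lemma}
\begin{proof}
Take the component of $e_\alpha\theta(\lambda)v_\lambda=0$ in $U(\fm)x^kv_\lambda$. This gives
\[[e_\alpha,\theta_k(\lambda)]=\pm(\alpha,\alpha)\,t_{k+1}(\lambda)\,\theta_{k+1}(\lambda).\]
The function $\lambda(h)$ is not constant on $\cH_{\gamma,m}$. So no $t_k$ is identically zero there, and $t_1$ has degree one. Hence $\theta_0\ne0$ and $\deg\theta_0>\deg\theta_1\ge\deg\theta_2\ge\cdots$. Thus $\LT(\theta)=\LT(\theta_0)$. This takes values in $U(\fm)$, where $\pr$ is the identity.
\end{proof}

\section{The Reflection Step.}\label{step}
Let $\gamma'\in\Wn\Pi$ be a positive root which is not a multiple of $\alpha$. Set $\gamma=s_\alpha\gamma'$ and $q=(\gamma,\bar\alpha^\vee)$, so that $\gamma=\gamma'+q\bar\alpha$. The integer $q$ may have either sign. The map $\mu\mapsto\lambda=s_\alpha\cdot\mu$ is an affine isomorphism $\cH_{\gamma',m}\to\cH_{\gamma,m}$ with linear part $s_\alpha$.

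\begin{proposition}\label{refl}
For every non-zero $\theta'\in\cS_{\gamma'}$ there is a non-zero $\theta\in\cS_\gamma$ with the following properties, where the signs are constant.
\begin{itemize}
\item[{\rm(a)}] $\|\theta\|\le\|\theta'\|+2mq$.
\item[{\rm(b)}] The coefficients of the partitions into simple roots satisfy $H_{\pi^0}(\lambda)=\pm H'_{\pi^0}(\mu)$.
\item[{\rm(c)}] $\LT(\theta)(\xi)=\pm\,\xi(h)^{mq}\;\ts\big(\LT(\theta')(s_\alpha\xi)\big)$ as rational maps of $\xi\in\gamma^\perp$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\mu\in\cH_{\gamma',m}$ set
\[a=\mu(h),\qquad b=(\mu-m\gamma')(h)=a+mq,\qquad p=\kappa a+1.\]
Since $a$ is not constant, the set $\Lambda$ of $\mu$ with $a,b\in\N$ is Zariski dense in $\cH_{\gamma',m}$.

\medskip\noindent{\it Step 1. The classical construction.}
Let $\mu\in\Lambda$. By Lemma \ref{sing}, $Ux^pv_\mu$ is a submodule of $M(\mu)$ isomorphic to $M(\lambda)$. The quotient is
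\[\overline M=\bigoplus_{0\le k<p}U(\fm)x^k\bar v_\mu .\]
It is locally $\fs$-finite, because $\fm$ and the span of the $x^k\bar v_\mu$ are finite dimensional $\fs$-modules. The vector $v=\theta'(\mu)v_\mu$ is singular of $h$-weight $b$. By Lemma \ref{sing} again, $xf^bv$ is singular. Its $h$-weight is $-b-2/\kappa<0$, so its image in $\overline M$ is zero. Therefore
\begin{equation}\label{verma}
xf^b\,\theta'(\mu)=\theta(\lambda)\,x^p,\qquad\text{where }\theta(\lambda)=R_{-p}\big(xf^b\theta'(\mu)\big)\in U^{-m\gamma},
\end{equation}
and $\theta(\lambda)v_\lambda$ is singular in $M(\lambda)$.

\medskip\noindent{\it Step 2. Polynomiality and the degree bound.}
The even element $f$ commutes with $x$, and $f^bz=\sum_i\binom bi(\ad f)^i(z)f^{b-i}$ for $z\in U$. Taking $z=x\theta'(\mu)$ we obtain
\begin{equation}\label{binom}
\theta(\lambda)=\sum_{i\ge0}\binom bi\,R_{\kappa(mq-i)-1}\Big((\ad f)^i\big(x\theta'(\mu)\big)\Big).
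\end{equation}
As $\ad f$ is locally nilpotent, the right side is a polynomial in $\mu$. We use it to define $\theta$ on all of $\cH_{\gamma,m}$, and then $\theta\in\cS_\gamma$ by density. Since $\ad f$ preserves each $U_j$, the $i$th term of \eqref{binom} has $\|\cdot\|$ at most
\[2i+\big(2(mq-i)-2/\kappa\big)+\big(2/\kappa+\|\theta'\|\big)=\|\theta'\|+2mq.\]
This proves (a).

\medskip\noindent{\it Step 3. The normalization.}
The $e_{-\sigma}$ with $\sigma$ not a multiple of a simple root span an ideal of $\fn^-$. In the corresponding quotient of $U$, distinct simple root vectors supercommute. The monomials $e_{-\pi}$ with $\pi$ supported on $\Pi$ give a basis of this quotient, and all other $e_{-\pi}$ map to zero. Reading \eqref{verma} in the quotient gives (b). The sign does not depend on $\mu$, because $p$ and $\kappa b+1$ are odd whenever $x$ is odd.

\medskip\noindent{\it Step 4. The leading term.}
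Let $\mu\in\Lambda$, and apply $\ts$ to the image $\bar v=\sum_{k<p}\theta'_k(\mu)x^k\bar v_\mu$ of $v$ in $\overline M$. By \eqref{weyl},
\[\ts\bar v=f^b\bar v/b!,\qquad \ts\bar v_\mu=x^{p-1}\bar v_\mu/a!,\]
and $\ts(x^k\bar v_\mu)\in\ttk\,x^{p-1-k}\bar v_\mu$ by comparison of $h$-weights. Lifting back to $U$, we get
\[f^b\theta'(\mu)=y+\frac{b!}{a!}\,\ts\big(\theta'_0(\mu)\big)x^{p-1}+zx^p,\qquad y\in\bigoplus_{k<p-1}U(\fm)x^k,\quad z\in U.\]
Now multiply on the left by $x$ and apply $R_{-p}$. For homogeneous $g\in U(\fm)$ we have $xg=\pm gx+[x,g]$ with $[x,g]\in U(\fm)$. So $y$ contributes nothing, and \eqref{verma} gives
\begin{equation}\label{key}
\theta(\lambda)=\pm\frac{b!}{a!}\;\ts\big(\theta'_0(\mu)\big)+xz .
\end{equation}
The sign depends only on the parities of $\alpha$ and $m\gamma'$. The ratio $b!/a!=(a+mq)!/a!$ is a rational function of $a$ with leading term $a^{mq}$. By density, $\pr\theta=\pm(b!/a!)\,\ts(\theta'_0)$ as rational maps. Lemma \ref{top} for $\theta'$ now shows that $\theta\ne0$. Taking leading terms, and using Lemma \ref{top} for both $\theta$ and $\theta'$, we obtain (c).
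\end{proof}

\section{Proof of Theorem \ref{main}.}\label{pf1}
We use induction on $\ell(w)$. We prove uniqueness in the following form: an element of $\cS_\gamma$ with $H_{\pi^0}=0$ is zero.

Let $w=1$. Then $U^{-m\beta}=\ttk e_{-\beta}^m$, which gives uniqueness. The constant map $e_{-\beta}^m$ lies in $\cS_\beta$. This follows from Lemma \ref{sing} if $\beta$ is non-isotropic, and from $e_\beta e_{-\beta}v_\lambda=(\lambda,\beta)v_\lambda=0$ if $\beta$ is isotropic. It clearly satisfies \eqref{bound} and \eqref{lead}.

Otherwise write $w=s_\alpha u$, with $\alpha$ simple and non-isotropic, $u\in\Wn$ and $\ell(u)<\ell(w)$. Since $w^{-1}\alpha<0<w^{-1}\gamma$, the root $\gamma$ is not a multiple of $\alpha$. So $\gamma'=u\beta$ is positive, and Proposition \ref{refl} applies in both directions between $\gamma'$ and $\gamma$.

A non-zero element of $\cS_\gamma$ with $H_{\pi^0}=0$ would give one in $\cS_{\gamma'}$, by part (b) of the Proposition. This proves uniqueness.

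Next apply the Proposition to $\theta'=\theta_{\gamma',m}$. By (b), one of $\pm\theta$ is a \v Sapovalov element for $(\gamma,m)$. We have $\cg\gamma=\cg\gamma'$, $q(w,\bar\alpha)=q$, and $q(w,s_\alpha\sigma)=q(u,\sigma)$ for $\sigma\in N(u^{-1})$. So \eqref{bound} follows from (a) and \eqref{Nw}. Finally, $\ts(e_{-\gamma'})$ is a non-zero multiple of $e_{-\gamma}$, $h$ is a non-zero multiple of $h_{\bar\alpha}$, and $(s_\alpha\xi,\sigma)=(\xi,s_\alpha\sigma)$. So \eqref{lead} follows from (c) and \eqref{Nw}. \hfill$\Box$

\section{Proof of Theorems \ref{even} and \ref{odd}.}\label{pf2}
It remains to translate Theorem \ref{main}, using some facts about roots.

\begin{lemma}\label{exp}
In Theorems \ref{even} and \ref{odd}, $q(w,\sigma)>0$ for all $\sigma\in N(w^{-1})$. In Theorem \ref{odd}, $q(w,\sigma)=1$.
\end{lemma}
\begin{proof}
Let $W'$ be the group named in the theorem, and write $w=s_\alpha u$ as above. The expression $\gamma'=u\beta$ is again minimal. So by \eqref{Nw} and induction, positivity reduces to showing that $q=(\gamma,\bar\alpha^\vee)>0$. Minimality excludes $q=0$.

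Suppose $\beta$ is not among the simple roots defining $W'$. The coroot $-w^{-1}\bar\alpha^\vee$ is a non-negative combination of their coroots, and each of these pairs non-positively with $\beta$. Hence $q\ge0$. In the remaining case $\gamma$ is, up to a positive scalar, a root of the Coxeter group $W'$, and its depth is $\ell(w)+1$. We use the standard fact that $s_\alpha$ lowers the depth of a positive root $\gamma\neq\alpha$ if and only if $(\gamma,\alpha^\vee)>0$ \cite[Lemma 4.6.2]{BB}. This gives $q>0$.

In Theorem \ref{odd}, $\fg$ is $\osp(2r+1,2n)$ or $G(3)$; the bases are listed in \cite{FSS}. In the first case no $\pm\epsilon_i$ is simple. So $\sigma$ has one of the forms $\pm\epsilon_i\pm\epsilon_j$, $\pm\delta_i\pm\delta_j$, $\pm2\delta_i$. The root $\gamma$ has at most two non-zero coordinates, each equal to $\pm1$. Thus $(\gamma,\sigma^\vee)\le1$ unless $\gamma=\sigma$, which is impossible since $w^{-1}\sigma<0$. For $G(3)$ the base is $\{\delta,\epsilon_1-\delta,\epsilon_2-\epsilon_1\}$. Here $W'$ is generated by the commuting reflections in $2\delta$ and $\epsilon_2-\epsilon_1$, and $\epsilon_1-\delta$ pairs to $-1$ with both coroots.
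\end{proof}

Theorem \ref{odd} is now the case of Theorem \ref{main} where every $q(w,\sigma)$ is $1$.

For Theorem \ref{even}, only the inequality needs proof. Each step of the induction adds $q$ copies of an even simple root. So $\hgt\gamma=1+\sum_\sigma q(w,\sigma)$, and the coefficients of the odd simple roots in $m\gamma$ add up to $m(2-\cg\gamma)$. Every odd positive root involves an odd simple root, so a partition $\pi$ of $m\gamma$ has at most this many odd parts. The number of odd parts of $\pi$ is $2|\pi|-\cg\pi$. Hence
\[2|\pi|-\cg\pi\le m(2-\cg\gamma).\]
Adding this to \eqref{bound} gives $2|\pi|+2\deg H_\pi\le2m\hgt\gamma$. \hfill$\Box$

\section{An exact coefficient and an orthosymplectic example.}\label{ex}
This section is not needed for the proofs above. Formula \eqref{key} is exact, so it gives more than the leading term. Let $\fn_w$ be the subalgebra spanned by the $e_{-\sigma}$ with $\sigma\in\Delta^+$ and $w^{-1}\sigma<0$. Put $\varepsilon_\sigma=1/2$ if $\sigma/2$ is a root, and $\varepsilon_\sigma=0$ otherwise.

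\begin{proposition}\label{exact}
If all $q(w,\sigma)$ are positive, then for some non-zero $c\in\ttk$ and all $\lambda\in\cH_{\gamma,m}$,
\[\theta_{\gamma,m}(\lambda)\equiv c\,e_{-\gamma}^m\prod_{\sigma\in N(w^{-1})}\ \prod_{j=0}^{mq(w,\sigma)-1}\big((\lambda+\rho,\sigma^\vee)-j-\varepsilon_\sigma\big)\mod\fn_wU.\]
\end{proposition}
\begin{proof}
We use the induction of Section \ref{pf1}. Since $\fn_u\subseteq\fm$, and $z\mapsto z_0$ is left $U(\fm)$-linear, the congruence for $\theta'$ holds for $\theta'_0$ modulo $\fn_uU(\fm)$. Now apply \eqref{key}, noting that $\ts(\fn_u)\subseteq\fn_w$ and $x\in\fn_w$. The new factor $b!/a!$ is the product of the numbers $a+1+j=-\big((\lambda+\rho,\bar\alpha^\vee)-j-\varepsilon_{\bar\alpha}\big)$ for $0\le j<mq$.
\end{proof}

So if the roots of $\fn_w$ come first in the order, $H_{m\pi^\gamma}$ is exactly a product of linear factors. This accounts for the coefficient $pqr$ computed for $\mathfrak{sp}(6)$ and $\osp(2,4)$ in \cite[Section 7]{M13}.

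\begin{example}
Let $\fg=\osp(3,2)$, with simple roots $\beta=\epsilon-\delta$ and $\alpha=\delta$. Take $\gamma=s_\alpha\beta=\epsilon+\delta$. Then $\kappa=2$, $m=q=1$ and $b=a+1=-\lambda(h)$. Put $y=e_{-\beta}$, $y'=[x,y]$ and $y''=[x,y']=\ts(y)$. With $\theta'=y$, only $i=0,1$ contribute to \eqref{binom}, and
\[\theta=y'x-yx^2-by''=-b\,y''+x(y'-xy).\]
The last expression is \eqref{key}. The \v Sapovalov element is $-\theta$, and its leading term is $-y''h$.
\end{example}

\end{document}
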